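# Correlation in Positive Characteristic

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper establishes the correlation theorem in characteristic $p$, for fibers of every dimension.

**Theorem 1 (Correlation Theorem in Characteristic $p$).** *Let $f:X\to B$ be a proper morphism of integral varieties over an algebraically closed field $k$ of characteristic $p>0$. Suppose that the geometric generic fiber is integral, of positive dimension, and birational to a smooth projective variety of general type. Write $X^n_B$ for the component of the $n$th fiber product that dominates $B$, and $W_n$ for the variety of moduli of the $n$-pointed fibers of $f$. Then the following hold for all sufficiently large $n$.*

1. *$W_n$ is of general type. There is a dominant rational map from $X^n_B$ to a Frobenius twist of $W_n$, generically finite on the general fiber of $X_B^n\to B$.*
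2. *If $f$ has maximal variation, then $X^n_B$ is itself of general type.*
3. *If the generic fiber of $f$ is smooth, no twist is needed, and the Stein factorization of $X^n_B\dashrightarrow W_n$ is also of general type.*

General type is defined in §2 without resolution of singularities, and $W_n$ is constructed in §3. It matters that the target is specified. In characteristic $p$ there are unirational varieties of general type [Sh], so merely dominating some variety of general type says little.

Caporaso, Harris and Mazur [CHM] conjectured that a high fiber power of any family of varieties of general type dominates a variety of general type. They proved this for curves, and deduced from Lang's conjecture a uniform bound for the number of rational points on curves of given genus. Hassett [H] proved it for surfaces and Abramovich [A] in every dimension. Proofs of the Bombieri–Lang conjecture have recently been announced; see [O] and the account in [GHX]. All of this concerns characteristic zero, and none of it is used below.

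The known proofs of correlation rest on three ingredients:

1. after a base change, a model of the family whose fiber powers have canonical singularities (Hassett's *inclusive* and *negligible* singularities);
2. the positivity theorems of Viehweg [V] and Kollár [K1] for direct images of pluricanonical sheaves;
3. a criterion for pluricanonical forms to descend to a finite quotient.

In characteristic $p$ the first is not known in general. Direct images need not be semipositive [MB]. Automorphism groups may be wild or nonreduced, and the map to moduli may be inseparable. To my knowledge Theorem 1 has not been proved before, even for surfaces.

We choose good forms instead of good models. The Cartier operator singles out a space of pluricanonical forms on the generic fiber, which we call *stable*. The stable forms define a birational map, and they have bases whose products on $X^n_B$ have poles of order at most $\varepsilon n+O(1)$, uniformly along all divisors over $X^n_B$. We also avoid analyzing quotient singularities. We divide the $n$ points into blocks and use one block to rigidify the fiber. This yields a form with poles in that block and zeros in all the others. Multiplying over the choices of block cancels the poles.

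Several ideas come from elsewhere. Using images of the Frobenius trace in place of vanishing theorems is due to Schwede [Sc], and it was applied to semipositivity by Patakfalvi [P] and Ejiri [E]. Improving an estimate repeatedly by a factor close to $(m-1)/m$ is Viehweg's device [V]. Extracting positivity from determinants is in the spirit of Kollár's ampleness lemma [K2].

The theorem has limits. We assume that the geometric generic fiber has a smooth projective model, which is automatic in dimension at most three [CP]. We give no explicit value of $n$. And no uniform bound on rational points follows, since such bounds are false in characteristic $p$ [AV], [CUV].

Stable forms are defined in the second section. In the third we show that they determine the moduli of a pointed variety, and in the fourth that their poles are negligible. The fifth section proves Theorem 1, and the last gives some consequences.

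## 2. Stable Forms

A *function field* is a finitely generated extension $E$ of $k$. A *prime divisor* of $E$ is the valuation $v:E^*\to\mathbb Z$ at a codimension one point of some normal variety with function field $E$. The variety is smooth at that point, so a rational $m$-canonical form $\omega$ has an order $v(\omega)$: the valuation of its coefficient with respect to a local generator.

We call $\omega$ *regular* if $v(\omega)\ge0$ for every prime divisor. The field $E$, or any variety with function field $E$, is of *general type* if for some $m$ the ratios of regular $m$-canonical forms generate $E$ (cf. [L]). On a smooth proper model the regular forms are the global sections of $mK$, so this agrees with the usual definition whenever such a model exists.

We recall the Cartier operator [BK, §1.3]. Let $E$ be finitely generated over an algebraically closed field of characteristic $p$, with separating transcendence basis $x=(x_1,\dots,x_d)$. Put
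$$\operatorname{dlog}x=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_d}{x_d}.$$
For $q=p^e$, every $\gamma\in E$ has a unique expansion $\gamma=\sum_\nu\gamma_\nu^q x^\nu$, with $0\le\nu_i<q$. The $e$th iterate of the Cartier operator sends $\gamma\operatorname{dlog}x$ to $\gamma_0\operatorname{dlog}x$. It is independent of $x$. On a smooth model $Y$ it is a surjection of $\mathcal O_Y$-modules $\mathrm{Fr}^e_*\omega_Y\to\omega_Y$. Twisting by a divisor $M$ gives a map
$$H^0(Y,K_Y+qM)\to H^0(Y,K_Y+M).$$

Now let $m\ge3$ be prime to $p$, and let $q>1$ be a power of $p$ with $q\equiv1\pmod m$. Set
$$a=q-\frac{q-1}{m},\qquad\text{so that}\qquad am=(m-1)q+1,\quad a<q.$$
Taking $M=(m-1)K_Y$, we obtain an intrinsic operator from rational $am$-canonical forms to rational $m$-canonical forms:
$$T\big(\gamma(\operatorname{dlog}x)^{am}\big)=\gamma_0(\operatorname{dlog}x)^m.\tag{1}$$
It is additive, satisfies $T(c^q\omega)=cT(\omega)$, and preserves regularity at smooth points. Hence, for every prime divisor $v$,
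$$v(T\omega)\ge\lfloor v(\omega)/q\rfloor.\tag{2}$$
By (1), $T$ commutes with extension of the algebraically closed ground field, and with the external product $\boxtimes$ of forms on a product of varieties.

Let $Y$ be smooth and projective. Define
$$V_0=H^0(Y,mK_Y),\qquad V_{j+1}=T(V_j^{\,a}),$$
where $V_j^{\,a}$ is the span of all products of $a$ elements of $V_j$. Since $V_1\subset V_0$, these vector spaces decrease, so they are eventually constant. Their final value $V(Y)$ is the space of **stable forms**. For fixed $m$ and $q$, it is a birational invariant and commutes with extension of the algebraically closed ground field.

## 3. Stable Forms Determine the Moduli

In this section $Y$ is a smooth projective variety of general type, of positive dimension, over an algebraically closed field $\kappa\supset k$.

**Proposition 1.** *For suitable $m$ and $q$, the stable forms define a birational map of $Y$ onto its image.*

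Let $L$ be ample. Serre vanishing, applied to the kernel of $\mathrm{Fr}_*\omega_Y\to\omega_Y$, shows that
$$H^0(K_Y+p\ell L)\to H^0(K_Y+\ell L)$$
is onto for all large $\ell$. Choose $M=\ell L$ with $\ell$ in this range and $A=K_Y+M$ very ample. By iteration, $H^0(K_Y+qM)\to H^0(A)$ is onto for every power $q$ of $p$.

Since $K_Y$ is big, there are an $m\ge3$ prime to $p$ and a nonzero section
$$s\in H^0(mK_Y-A)=H^0((m-1)K_Y-M).$$
Choose $q\equiv1\pmod m$ so large that $H^0(A)^a=H^0(aA)$, and put $U=sH^0(A)\subset V_0$.

Given $u\in H^0(A)$, take a preimage $u'\in H^0(K_Y+qM)$. Then $T(s^qu')=su$. Since $(q-a)(m-1)+1=a$, the section $s^{q-a}u'$ lies in $H^0(aA)$. Therefore
$$s^qu'\in s^aH^0(aA)=U^a.$$
This proves $U\subset T(U^a)$, so $U\subset V_j$ for every $j$ by induction. The map defined by $U$ is birational. $\square$

Fix such $m$ and $q$. Write $\phi_m$ for the $m$-canonical map and $\phi_V$ for the map given by $V(Y)$. Both are birational onto their images.

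We record moduli by configurations of points. Let $\Omega\supset\kappa$ be algebraically closed, and let $z_1,\dots,z_n\in\mathbb P^N(\Omega)$ be in linearly general position, with $n\ge N+2$. A unique projective transformation $g$ takes the first $N+2$ points to the standard frame. Let $k\langle z\rangle$ be the field generated over $k$ by the coordinate ratios of all the $gz_j$. This is the smallest field containing $k$ over which some projective transform of the configuration is rational. It therefore depends neither on the coordinates nor on the order of the points.

A *bracket* is the determinant of the coordinate vectors of $N+1$ of the points. By Cramer's rule, each coordinate ratio of $gz_j$ is a quotient of two products of brackets of the same multidegree. So any finitely many elements of $k\langle z\rangle$ can be written as
$$Q_l(z)/Q_0(z),\qquad Q_0(z)\ne0,\tag{3}$$
where the $Q_l$ are polynomials over $k$ in the brackets, all of the same multidegree. These expressions are valid in every system of coordinates.

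**Lemma 1.** *Let $Z\subset\mathbb P^N$ be a nondegenerate variety over $\kappa$, and let $z_1,\dots,z_n$ be independent generic points of $Z$. If $n$ is large, then $gZ_\Omega$ is defined over $k\langle z\rangle$.*

Suppose the ideal of $Z$ is generated in degrees at most $\delta$, and take $n\ge\max\big(N+2,\binom{N+\delta}{N}\big)$. Evaluate a basis of the degree $\delta$ part of the coordinate ring of $Z$ at the $z_j$. Since the points are independent and generic, the resulting vectors are linearly independent. Hence a form of degree $\delta$ over $\Omega$ vanishes on $gZ_\Omega$ exactly when it vanishes at every $gz_j$. These are linear conditions with coefficients in $k\langle z\rangle$. $\square$

Take $\Omega$ large enough to contain independent generic points $y_1,y_2,\dots$ of $Y$. Fix $n_0$ so that Lemma 1 applies, for $n\ge n_0$, to the images of both $\phi_m$ and $\phi_V$. For a finite set $S$ of at least $n_0$ indices, put
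$$M_S=k\langle\phi_m(y_j):j\in S\rangle,\qquad N_S=k\langle\phi_V(y_j):j\in S\rangle.$$
Both are subfields of $\kappa(y_S)=\kappa(y_j:j\in S)$. By Lemma 1, $M_S$ is the smallest field of definition, up to projective transformation, of the $m$-canonical model with its marked points.

When $Y$ is a smooth model of the geometric generic fiber of $f$, we define **$W_n$** to be a variety with function field $M_{\{1,\dots,n\}}$. As usual, *maximal variation* means that $Y$ is not birational to a variety defined over a smaller algebraically closed field between $k$ and $\kappa$.

We shall use one standard remark. If a variety over an algebraically closed field acquires a smooth projective model over a larger algebraically closed field, then it already has one. To see this, spread out the model and the birational map, and specialize.

**Lemma 2.** *Let $|S|\ge n_0$.*

1. *Every element of $M_S$ is algebraic over $N_S$.*
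2. *The field $\kappa(y_S)$ is algebraic over $\kappa M_S$.*
3. *In the case of maximal variation, $\kappa(y_S)$ is algebraic over $M_S$.*

For the first statement, let $\Lambda\subset\Omega$ be the algebraic closure of $N_S$. By Lemma 1 there are a variety $Z'$ over $\Lambda$ and a birational map $Y_\Omega\dashrightarrow Z'_\Omega$ which is an isomorphism near each $y_j$, $j\in S$, and takes these points to $\Lambda$-points. By the remark, $Z'$ has a smooth projective model over $\Lambda$, so it has an $m$-canonical map defined over $\Lambda$. Over $\Omega$ this map agrees with $\phi_m$ up to a projective transformation. It is therefore defined at the marked points, and its values there are $\Lambda$-rational. Thus $M_S\subset\Lambda$.

For the second, let $Z$ be the image of $\phi_m$ and let $g$ normalize the frame. Both $Z$ and $gZ$ are defined over $\kappa M_S$. A smooth projective variety of general type has only finitely many birational automorphisms, in any characteristic [ML]. So only finitely many projective transformations carry $Z$ to $gZ$, and $g$ is algebraic over $\kappa M_S$. The points $g\phi_m(y_j)$ are $M_S$-rational, so the $y_j$ are algebraic over $\kappa M_S$ too.

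For the third, consider the closure of the projective orbit of $Z$ in the Hilbert scheme. It is defined over $\kappa$ and over $\overline{M_S}$, hence over the algebraically closed field $\kappa_0=\kappa\cap\overline{M_S}$. The orbit is open in its closure, so it contains a $\kappa_0$-point. Maximal variation forces $\kappa_0=\kappa$, and we apply the second statement. $\square$

## 4. The Poles of Stable Forms are Negligible

All valuations are real valued and trivial on $k$. A *pole function* on a field $K$ is a function
$$h(v)=\max\big(0,-v(\varphi_1),\dots,-v(\varphi_s)\big),\qquad\varphi_i\in K,$$
where $v$ is a valuation of any field containing $K$. A sum of pole functions is a pole function. If $\varphi$ is a root of a monic polynomial with coefficients $c_l$, then
$$-v(\varphi)\le\max_l\max\big(0,-v(c_l)\big).\tag{4}$$
In particular, every pole function on $\bar K$ is bounded by one on $K$.

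Let $K$ be a function field and $F$ a geometrically integral variety of dimension $d$ over $K$. A *relative $m$-canonical form* on $F^n$ is an expression $\gamma\beta^m$, where $\beta$ is a nonzero top form of $K(F^n)/K$ and $\gamma\in\bar K(F^n)$.

Call a valuation $v$ of $\bar K(F^n)$ *divisorial* if it restricts to a positive multiple of a prime divisor of $K(F^n)$. The same is then true on $K'(F^n)$ for every finite extension $K'/K$. Choose a nonzero top form $\eta_{K'}$ of $K'/k$, and put
$$v_{K'}(\gamma\beta^m)=v(\gamma)+m\,v(\eta_{K'}\wedge\beta).$$
The last order is taken in the function field $K'(F^n)$. A different choice of $\eta_{K'}$ changes it by at most a pole function.

**Proposition 2.** *Suppose $F_{\bar K}$ has a smooth projective model $Y$. There is a pole function $h$ on $K$ with the following property. For every $\varepsilon>0$ there are a basis $\Sigma$ of $V(Y)$ and a pole function $h'$ on $K$ such that*
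$$v_K(\sigma_1\boxtimes\dots\boxtimes\sigma_n)\ge-n\varepsilon\,h(v)-h'(v)$$
*for all $n\geq 1$, all $\sigma_1,\dots,\sigma_n\in\Sigma$, and all divisorial $v$.*

We first show that undoing a base change costs an amount independent of $n$.

**Lemma 3.** *For every finite extension $K'/K$ there is a pole function $g$ on $K$ such that*
$$v(\eta_K\wedge\beta)\ge v(\eta_{K'}\wedge\beta)-g(v)$$
*for all $n$ and all divisorial $v$. The two orders are taken in $K(F^n)$ and $K'(F^n)$ respectively.*

It suffices to treat separable extensions and purely inseparable extensions of degree $p$. Put $E=K(F^n)$ and $E'=K'(F^n)=E\otimes_KK'$, with valuation rings $O\subset O'$.

Suppose first that $K'=K(\alpha)$ is separable, with minimal polynomial $P$ of degree $r$. Take $\eta_{K'}=\eta_K$. By the Riemann–Hurwitz formula, the order in $E'$ exceeds the order in $E$ by the valuation of the different. Let $g_1$ be the pole function of the coefficients of $P$, and choose $c\in K$ with $v(c)=g_1(v)$. Then $c\alpha$ is integral over $O$ and generates $E'/E$. So the different divides $c^{r-1}P'(\alpha)$ [Se, III §6]. Its valuation is at most $(r-1)g_1(v)+v(P'(\alpha))$, which is bounded by a pole function on $K$.

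Now suppose that $K'=K(t')$, with $t'^p=t\in K\setminus K^p$. Completing $t$ to a separating transcendence basis, we may take
$$\eta_K=dt\wedge\theta,\qquad\eta_{K'}=dt'\wedge\theta.$$
Replacing $t$ by $1/t$ changes both orders by at most a pole function, so we may assume $t\in O$.

The ring $O'$ is finite of rank $p$ over $O$. Hence $O'=O[z]$ with $z^p=w\in O$, where either $w$ is a uniformizer or its residue is not a $p$th power. In both cases $\Omega_{O/k}$ has a basis $dw,du_1,\dots,du_s$, and then $dz,du_1,\dots,du_s$ is a basis of $\Omega_{O'/k}$. Write
$$t'=\sum_{i<p}c_iz^i\quad(c_i\in O),\qquad b=\sum_{i<p} ic_iz^{i-1}\in O'.$$
Then $dt=b^p\,dw$ in $\Omega_{O/k}$, while $dt'\equiv b\,dz$ modulo the $du_i$ in $\Omega_{O'/k}$.

Lift $\theta\wedge\beta$ to an $s$-form of $E/k$, and write it modulo $dw$ as $c\,du_1\wedge\dots\wedge du_s$. We find
$$v(\eta_K\wedge\beta)=v(c)+p\,v(b),\qquad v(\eta_{K'}\wedge\beta)=v(c)+v(b).$$
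Since $v(b)\ge0$, the lemma follows. $\square$

We now prove Proposition 2 in three steps. We first bound the poles of arbitrary forms, then improve the bound with $T$, and finally descend to $K$.

*Step 1.* Let $\Sigma_0$ be a basis of $H^0(Y,mK_Y)$. Embed $Y$ in a projective space with coordinates $X_i$. Cover it by finitely many charts $\{G_\alpha\ne0\}$, with $G_\alpha$ homogeneous, on each of which $\omega_Y$ is generated by $du_1\wedge\dots\wedge du_d$ for some regular functions $u_l$. On such a chart, every element of $\Sigma_0$ has the form
$$c\,(du_1\wedge\dots\wedge du_d)^m$$
with $c$ regular.

The Nullstellensatz gives identities $X_i^s=\sum_\alpha A_{i\alpha}G_\alpha$ on $Y$. Given any valuation of $\bar K(Y)$, scale the coordinates so that one equals $1$ and all have nonnegative valuation. For some $\alpha$, the number $v(G_\alpha)$ is then at most the pole function of the coefficients of all the $A_{i\alpha}$. The functions $c$ and $u_l$ on this chart are quotients of fixed polynomials by powers of $G_\alpha$. So there is one pole function $g$ on $K$ such that every valuation has a chart on which
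$$v(c)\ge-g(v),\qquad v(u_l)\ge-g(v).$$

Set $h=(1+2md)g$. Define finite sets
$$\Sigma_{j+1}=\{T(\sigma_1\cdots\sigma_a):\sigma_1,\dots,\sigma_a\in\Sigma_j\},$$
so that $\Sigma_j$ spans $V_j$. Given $\varepsilon$, choose $J$ with $V_J=V(Y)$ and $(a/q)^J\le\varepsilon$. Choose a finite extension $K'/K$ over which the functions in the charts and the forms in $\Sigma_0,\dots,\Sigma_J$ are all defined. Normalize each divisorial $v$ to be a prime divisor of $E=K'(F^n)$.

We claim that for each $j\le J$ there is a pole function $h_j$ on $K$, independent of $n$, such that
$$v_{K'}(\sigma_1\boxtimes\dots\boxtimes\sigma_n)\ge-n(a/q)^jh(v)-h_j(v)\qquad(\sigma_i\in\Sigma_j).\tag{5}$$

For $j=0$, choose a chart as above on each of the $n$ factors. The differential $du$ is regular if $v(u)\ge0$. Otherwise $du=-u^2d(1/u)$ has order at least $2v(u)$. Each factor therefore contributes at least $-(1+2md)g(v)$. The form $\eta_{K'}^m$ occurs only once, and its poles are bounded by a pole function for the same reason. This proves (5) for $j=0$.

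*Step 2.* Assume (5) for some $j<J$. Let $t$ be a separating transcendence basis of $K'/k$. Let $x$ consist of $n$ copies of a separating transcendence basis of $K(F)/K$, one on each factor. Then $(t,x)$ is a separating transcendence basis of $E/k$. We take $\eta_{K'}=\operatorname{dlog}t$ and $\beta=\operatorname{dlog}x$. Choose a pole function $g'$ on $K$ with $\sum_l|v(t_l)|\le g'(v)$.

Let $\rho_1,\dots,\rho_n\in\Sigma_{j+1}$. Write $\rho_i=T(\xi_i)$, where $\xi_i$ is a product of $a$ elements of $\Sigma_j$. Then
$$\xi_1\boxtimes\dots\boxtimes\xi_n=\gamma\beta^{am},\qquad\gamma\in E,$$
is a product of $a$ forms to which (5) applies. Expand
$$\gamma=\sum_{\alpha,\nu}\gamma_{\alpha\nu}^q\,t^\alpha x^\nu,$$
with $\gamma_{\alpha\nu}\in E$ and all exponents between $0$ and $q-1$.

We use formula (1) twice. Over the ground field $\bar K$, where the $t_l$ are constants, it gives
$$\rho_1\boxtimes\dots\boxtimes\rho_n=\Big(\sum_\alpha\gamma_{\alpha0}\,t^{\alpha/q}\Big)\beta^m.$$
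Over the ground field $k$, it gives
$$T\big(t^{-\alpha}\gamma\,(\eta_{K'}\wedge\beta)^{am}\big)=\gamma_{\alpha0}\,(\eta_{K'}\wedge\beta)^m.$$
Apply (2) to the second identity and substitute in the first. Since $v(t^{-\alpha})\ge-qg'(v)$ and $v(t^{\alpha/q})\ge-g'(v)$, we obtain
$$v_{K'}(\rho_1\boxtimes\dots\boxtimes\rho_n)\ge\Big\lfloor-n(a/q)^{j+1}h(v)-h_j(v)-g'(v)\Big\rfloor-g'(v).$$

The number $(h+h_j+g')(v)$ is a nonnegative integer. If it is zero, the rounding costs nothing. Otherwise the rounding costs less than $1$, hence less than that integer. So (5) holds for $j+1$, with $h_{j+1}=h+2h_j+3g'$.

*Step 3.* Choose a basis $\Sigma\subset\Sigma_J$ of $V(Y)$. Inequality (5) for $j=J$ is homogeneous in $v$, so the normalization no longer matters. Lemma 3 replaces $v_{K'}$ by $v_K$ at the cost of a pole function independent of $n$. This proves the proposition. $\square$

## 5. Proof of the Correlation Theorem

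Let $K=k(B)$ and $\kappa=\bar K$. Let $F$ be the generic fiber of $f$, and $Y$ a smooth projective model of $F_\kappa$. We use the notation of §3, and write $[n]=\{1,\dots,n\}$. Permutations of the indices act over $\kappa$ on the fields $\kappa(y_S)$.

The three parts of the theorem follow from one criterion.

**Proposition 3.** *Suppose we are given function fields $L_S\subset\kappa(y_S)$, for $|S|\ge n_0$, with the following properties.*

- *(i) $\pi(L_S)=L_{\pi S}$ for every permutation $\pi$.*
- *(ii) Every element of $L_S$ is algebraic over $M_S$.*
- *(iii) For $S_0=[n_0]$, there are a geometrically integral variety $F_0$ over $L_{S_0}$ and a birational map $\psi$ from $Y$ to $F_0$, defined over $\kappa(y_{S_0})$, such that*
$$L_S=L_{S_0}\big(\psi(y_j):j\in S\setminus S_0\big)\qquad\text{for all }S\supset S_0.$$

*Then $L_{[n]}$ is of general type for all sufficiently large $n$.*

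By (iii), $L_{[n]}$ is generated by the fields $L_{S_0\cup\{j\}}$. The hypotheses persist when $n_0$ is replaced by $n_0+1$. After this replacement, $L=L_{[n]}$ is generated by the conjugates of $L_0=L_{S_0}$ under permutations of $[n]$.

The points $\psi(y_j)$ with $j>n_0$ are independent generic points of $F_0$ over $L_0$, so
$$L=L_0(F_0^{\,n-n_0}).$$
By the remark in §3, $F_0$ has a smooth projective model $Y_0$ over $\bar L_0$. Apply Proposition 2 to $F_0/L_0$, with the same $m$ and $q$, and let $h$ be the resulting pole function. Enlarge $h$ so that it also bounds the poles of a finite set $\Phi$ of generators of $L_0/k$.

Let $r=\lfloor n/n_0\rfloor$. Divide $[rn_0]$ into consecutive blocks $S_0,\dots,S_{r-1}$ of length $n_0$. Let $\pi_i$ exchange $S_0$ with $S_i$, preserving their order, and let $\pi_0$ be the identity. For a pole function $g$ on $L_0$, write $g_i$ for its transform under $\pi_i$. It is a pole function on $L$.

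*Producing zeros.* Let $g$ be any pole function on $L_0$. By (ii) and Lemma 2, its defining elements satisfy monic equations with coefficients in $N_{S_0}$. Write these coefficients as quotients $Q_l/Q_0$, as in (3). Multiply all the $Q_l$ by one monomial in the first coordinates of the points, so that they have a common degree $\mu(g)\ge1$ in each of the $n_0$ points. These polynomials are chosen before any basis of stable forms.

Now let $\varepsilon$, $\Sigma$ and $h'$ be as in Proposition 2. Over $\Omega$, the map $\psi$ identifies $V(Y_0)$ with $V(Y)$. So for $i\ge1$, evaluating $\Sigma$ at the points $\psi(y_j)$, $j\in S_i$, gives the configuration $(\phi_V(y_j))_{j\in S_i}$ in some system of coordinates.

Let $Q_{l,i}$ be the relative form on the factors indexed by $S_i$ obtained by substituting $\Sigma$ in $Q_l$. Then $Q_{0,i}\ne0$, and the quotients $Q_{l,i}/Q_{0,i}$ are the transforms under $\pi_i$ of the coefficients above. By (4), every valuation of $\bar L$ satisfies
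$$\max_{l\ge0}\big(-v(Q_{l,i}/Q_{0,i})\big)\ge g_i(v).\tag{6}$$

Let $\tau(g)$ be the external product of $Q_{0,1},\dots,Q_{0,r-1}$ and, on each factor outside the blocks, the $\mu(g)$th power of an element of $\Sigma$. This is a nonzero relative form of weight $m\mu(g)$ on $F_0^{\,n-n_0}$.

Given a divisorial $v$, replace each $Q_{0,i}$ in $\tau(g)$ by a form $Q_{l,i}$ attaining the maximum in (6). The result is a $k$-linear combination of products of $\mu(g)$ external products of elements of $\Sigma$. Proposition 2 bounds its order from below, and (6) then gives
$$v_{L_0}(\tau(g))\ge\sum_{i=1}^{r-1}g_i(v)-\mu(g)\big(n\varepsilon\,h_0(v)+h'_0(v)\big).\tag{7}$$

*Choosing the constants.* First take
$$\varepsilon=\frac1{8n_0\,\mu(h)},$$
and choose $\Sigma$ and $h'$ by Proposition 2. Then put
$$\ell=\mu(h'),\qquad\mu=\ell\mu(h)+\mu(h')\le2\ell\mu(h).$$
None of these depends on $n$. Since $n\le2rn_0$, we have $\mu n\varepsilon\le\ell r/2$. By (7), the form $\tau=\tau(h)^\ell\,\tau(h')$ satisfies
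$$v_{L_0}(\tau)\ge R(v),\qquad R=\sum_{i=1}^{r-1}(\ell h_i+h'_i)-\frac{\ell r}{2}h_0-\mu h'_0.$$

*Descending to $L$.* Write $\tau=\gamma\beta^{m\mu}$, where $\gamma\neq 0$ is algebraic over $L$, say of degree $D$. Put
$$\omega_0=\operatorname{Norm}_{L(\gamma)/L}(\gamma)\,(\eta_{L_0}\wedge\beta)^{Dm\mu}.$$
This is a nonzero rational pluricanonical form of $L/k$. The estimate for $\tau$ holds for every extension to $\bar L$ of a prime divisor $v$ of $L$, and $R$ depends only on $v$. Therefore
$$v(\omega_0)\ge D\,R(v).$$

*Cancelling the poles.* The $\pi_i$ are automorphisms of $L$. The form $\pi_i\omega_0$ satisfies the same estimate with blocks $0$ and $i$ exchanged. So the product $\omega=\prod_{i=0}^{r-1}\pi_i\omega_0$ satisfies
$$v(\omega)\ge D\sum_{i=0}^{r-1}\Big(\ell\Big(\frac r2-1\Big)h_i(v)+(r-1-\mu)\,h'_i(v)\Big).$$
If $r\ge\max(4,\mu+1)$, this is at least $h_0(v)$. Then $\omega$ is regular, and so is $\varphi\omega$ for every $\varphi\in\Phi$.

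Finally, let $\omega'$ be the product of the transforms of $\omega$ under all permutations of $[n]$. Then $\omega'$ and all the forms $\pi(\varphi)\omega'$ are regular. The elements $\pi(\varphi)$ generate $L$, so $L$ is of general type. $\square$

We now deduce Theorem 1. Write $E_S=K(F^S)\subset\kappa(y_S)$, so that $E_{[n]}$ is the function field of $X^n_B$.

For part 1, take $L_S=M_S$. Conditions (i) and (ii) are clear. For (iii), let $\psi=g\phi_m$, where $g$ normalizes the frame in $S_0$, and let $F_0$ be the image of $\psi$. It is defined over $M_{S_0}$ by Lemma 1, and $M_S$ is generated over $M_{S_0}$ by the points $\psi(y_j)$. Hence $W_n$ is of general type for large $n$.

Each automorphism of $\kappa/K$ preserves $H^0(Y,mK_Y)$ as a space of rational forms on $F_\kappa$, by birational invariance. It therefore changes the configuration by a projective transformation, and fixes $M_{[n]}$ pointwise. So $M_{[n]}^{p^e}\subset E_{[n]}$ for some $e$. This inclusion is the required map to a Frobenius twist of $W_n$. It is generically finite on the general fiber by Lemma 2(2).

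For part 2, take $L_S=E_S$ and $F_0=F\otimes_KE_{S_0}$. Condition (ii) is Lemma 2(3), and the other two are immediate.

For part 3, the space $H^0(Y,mK_Y)$ has a basis defined over $K$, so $M_S\subset E_S$. Let $L_S$ be the algebraic closure of $M_S$ in $E_S$. For $S=[n]$ this is the function field of the Stein factorization. Only (iii) needs proof. We use the map $\psi$ from part 1, which is now defined over $E_{S_0}$, and extend $F_0$ to $L_{S_0}$. Put $I=S\setminus S_0$. Then
$$M_S\subset L_{S_0}(F_0^I)\subset E_{S_0}(F_0^I)=E_S,$$
and the first extension is algebraic. We must show that the middle field is algebraically closed in the last.

By definition $L_{S_0}$ is algebraically closed in $E_{S_0}$. This property survives adjoining independent variables to both fields. It also survives adjoining a finite separable extension of the smaller field: the coordinates of an algebraic element in a basis of that extension are traces of algebraic elements, and so lie in the smaller field. Since $F_0^I$ is geometrically integral, its function field is obtained by these two operations. This proves (iii), and with it Theorem 1. $\square$

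## 6. Consequences of the Correlation Theorem

We begin with moduli of pointed curves. No tameness assumption is needed.

**Corollary 1.** *Let $g\ge2$, and let $Z$ be an integral subvariety of the moduli space $\mathcal M_g$ over $k$. Its reduced preimage $Z_n$ in $\mathcal M_{g,n}$ is of general type for all sufficiently large $n$. In particular this holds for $\mathcal M_{g,n}$ itself.*

Choose a family of smooth curves whose base dominates $Z$. Then $k(Z_n)$ is the residue field of the moduli point of the generic fiber with $n$ generic marked points. The $m$-canonical map is an embedding, so by Lemma 1 this pointed curve has a model over $M_{[n]}$. Hence $k(Z_n)\subset M_{[n]}$. For large $n$ the pointed curve has no nontrivial automorphisms, so it has a model over $k(Z_n)$. This gives the opposite inclusion, and $Z_n$ is birational to $W_n$. $\square$

The criterion of §5 also handles wild and infinitesimal quotients.

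**Corollary 2.** *Let $Y$ be a smooth projective variety of general type over $k$, and let $G$ be a finite group scheme acting faithfully on $Y$. Then the diagonal quotient $Y^n/G$ is of general type for all sufficiently large $n$.*

Take $B$ to be a point, and let $L_S$ be the function field of $Y^S/G$. Condition (i) is clear, and (ii) follows from Lemma 2(2).

Since $\phi_m$ is birational, $G$ embeds in the projective linear group of its target. A projective frame has trivial scheme-theoretic stabilizer, so $G$ acts freely on a dense open subset of $Y^{S_0}$. The generic fiber $P$ of $Y^{S_0}\to Y^{S_0}/G$ is thus a $G$-torsor over $L_{S_0}$. Let $F_0=(P\times Y)/G$ be the corresponding twist of $Y$. The generic fiber of $Y^S/G\to Y^{S_0}/G$ is $F_0^{\,S\setminus S_0}$, which gives (iii). $\square$

Finally we return to rational points. Conceição, Ulmer and Voloch [CUV] found non-isotrivial smooth curves of fixed genus with arbitrarily many points over $\mathbb F_p(t)$. Theorem 1 shows that correlation holds for their family. The argument of [CHM] breaks down there because the conclusion of Lang's conjecture fails for the fiber powers.

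**Corollary 3.** *Let $p$ be odd, and let $r\ge3$ be odd and prime to $p$. For all sufficiently large $n$, the variety*
$$w_i^2=x_i(x_i^r+1)(x_i^r+b^r),\qquad i=1,\dots,n,$$
*in the variables $b,x_i,w_i$ is of general type, and its $\mathbb F_p(t)$-rational points are Zariski dense.*

This variety is birational to the $n$th fiber power of a family of curves of genus $r$ over the $b$-line. The cross ratio of the branch points $0,\infty,-1,-b$ varies, so the family has maximal variation. Theorem 1 gives the first assertion.

For the second we use the points of [CUV]. Let $e_1,\dots,e_n$ be odd positive integers with product $e$, and put
$$b=t^{p^e+1},\qquad x_i=t^{(p^e+1)/(p^{e_i}+1)}.$$
Then $b=x_i^{p^{e_i}+1}$, so the right side of the $i$th equation equals
$$x_i^{r+1}(1+x_i^r)^{p^{e_i}+1},$$
which is a square.

The exponents of $t$ in $b,x_1,\dots,x_n$ are proportional to $1,(p^{e_1}+1)^{-1},\dots,(p^{e_n}+1)^{-1}$. Each $e_i$ varies independently through an infinite set, so this vector can avoid any finite union of hyperplanes. Given a nonzero polynomial in $b,x_1,\dots,x_n$, we can therefore make its monomials become distinct powers of $t$, and it does not vanish at the resulting point. The variety is irreducible and finite over the affine space with coordinates $b,x_1,\dots,x_n$, so these points are dense. $\square$
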